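\documentclass{amsart}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[margin=4cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sublemma}{}[theorem]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\si}{\operatorname{si}}
\newcommand{\GF}{\operatorname{GF}}
\newcommand{\AG}{\operatorname{AG}}

\title[Unavoidable flats: a short proof]{A short proof of the unavoidable-flats theorem for connected regular matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05B35; Secondary 05C40, 05D10}
\keywords{Unavoidable flats, regular matroids, binary matroids, clean ladders}

\begin{document}

\begin{abstract}
Ge proved that a $2$-connected regular matroid of large enough rank must have a large-rank $2$-connected graphic flat, and he listed the flats that are unavoidable. We prove both results using only linear algebra over $\GF(2)$ and Ramsey's Theorem for graphs.
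\end{abstract}
\maketitle

\section{Introduction}

Ramsey's Theorem~\cite{Ramsey} is the model for many results that identify the substructures a large object cannot avoid. Allred, Ding, and Oporowski~\cite{ADO} found the unavoidable $2$-connected induced subgraphs of large $2$-connected graphs. The corresponding questions for matroids concern flats. With no connectivity requirement, unavoidable flats have been studied over finite fields by Geelen, Kroeker, and Nelson~\cite{GKN}, and in classes excluding a uniform minor by Ge~\cite{Ge-uniform}. For $2$-connected matroids, Ge and Oxley~\cite{Ge-Oxley} settled the cographic case, and Ge~\cite[Theorem~1.3]{Ge} then proved the following.

\begin{theorem}\label{thm: graphic flat}
For each positive integer $k$, there is an integer $f_{\ref{thm: graphic flat}}(k)$ with the following property. If $M$ is a $2$-connected regular matroid and $r(M)\geq f_{\ref{thm: graphic flat}}(k)$, then $M$ has a flat $F$ of rank at least $k$ such that $M|F$ is $2$-connected and graphic.
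\end{theorem}

Ge's proof applies the tree decomposition of Cunningham and Edmonds~\cite{CE}, followed by a refinement of Seymour's decomposition of regular matroids~\cite{Seymour}, and tracks flats through the resulting $2$- and $3$-sums. It takes as inputs the graphic case~\cite{ADO}, the cographic case~\cite{Ge-Oxley}, and a structure theorem of Ge, Oxley, and Singh~\cite{GOS}. In this paper, we give a direct proof that uses none of these results.

The argument produces the explicit list of flats at once. Let $\Theta_{n,\ell}$ be the graph formed by $n$ internally disjoint paths of length $\ell$ between two vertices, and let $\Theta^+_{n,\ell}$ be obtained by adding an edge between those two vertices. Clean ladders, which are chains of copies of $K_3$ and $K_4$, are defined in Section~\ref{sec: preliminaries}.

\begin{theorem}\label{thm: list}
For each positive integer $k$, there is an integer $f_{\ref{thm: list}}(k)$ with the following property. If $M$ is a simple $2$-connected binary matroid with no $F_7^*$-minor and $|E(M)|\geq f_{\ref{thm: list}}(k)$, then $M$ has a flat $F$ such that $M|F\cong M(H)$, where $H$ is
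\begin{enumerate}
\item[(i)] $K_{k+1}$;
\item[(ii)] $\Theta_{k+1,\ell}$ for some $\ell$ with $2\leq \ell\leq k$;
\item[(iii)] $\Theta^+_{k+1,\ell}$ for some $\ell$ with $2\leq \ell\leq k$; or
\item[(iv)] a clean ladder on at least $k+1$ vertices.
\end{enumerate}
\end{theorem}

Regular matroids are binary and have no $F_7^*$-minor, and $\Theta_{k+1,\ell}$ is a subdivision of $K_{2,k+1}$. Hence Theorem~\ref{thm: list} contains Ge's explicit characterization~\cite[Theorem~1.4]{Ge}. Our proof gives bounds of the form $2^{2^{O(k)}}$ in both theorems.

From~\cite{Ge} we take the idea of measuring the {\it distance} between two elements by the size of a smallest circuit containing both, and of obtaining a clean ladder when this distance is large. That step rests on~\cite[Corollary~1.4]{GOS}, which we reprove in Section~\ref{sec: distance} by comparing the chords of a smallest circuit. A similar use of minimality to find ladders in graphs appears in work of Allred and Ellingham~\cite{AE}.

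The new ingredient is the treatment of small distances in Section~\ref{sec: paths}, which replaces all of the decomposition theory. If every element is close to $e$, then the ground set is covered by small independent sets whose vectors sum to $e$. We think of these sets as paths with common ends. A path of length at least three that avoids certain shorter paths can be added to a flat without bringing in any other element. Adding such paths greedily either builds a flat of type (ii) or (iii), or reduces the problem to shorter paths. Paths of length two are handled by Ramsey's Theorem. The greedy step is patterned on the proof of the sunflower lemma of Erd\H{o}s and Rado~\cite{ER}, and the induction on length resembles the method of good paths of Conlon, Janzer, and Lee~\cite{CJL}.

\section{Preliminaries}\label{sec: preliminaries}

Our terminology follows~\cite{Oxley}. We regard a simple binary matroid $M$ as a finite set $E$ of nonzero vectors in a vector space $V$ over $\GF(2)$. The flats of $M$ are then the sets $E\cap W$, where $W$ is a subspace of $V$. For $A\subseteq E$, we write $\sigma(A)$ for the sum of the vectors in $A$. If $A$ is independent and $\sigma(A)\in E-A$, then $A\cup\{\sigma(A)\}$ is a circuit. If $C$ is a circuit, then two subsets of $C$ have the same sum exactly when they are equal or complementary in $C$.

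\subsection{Clean ladders and theta graphs}

Let $G_1,\dots,G_n$ be copies of $K_3$ and $K_4$, where $n\geq 1$. For each $i<n$, glue $G_i$ to $G_{i+1}$ along an edge $p_i$. For $1<i<n$, we require that $p_{i-1}$ and $p_i$ are distinct, and that they form a matching if $G_i$ is a copy of $K_4$. Now delete any subset of $\{p_1,\dots,p_{n-1}\}$. A graph obtained in this way is a {\it clean ladder}. This restates the definition in~\cite{Ge}, where a retained edge $p_i$ is recorded by a three-edge bond in a path of $2$-sums. A clean ladder is $2$-connected, and its cycle matroid is obtained from $M(G_1),\dots,M(G_n)$ by taking parallel connections and deleting some of the basepoints.

A {\it path} of a simple binary matroid is a nonempty independent set $P$. Its {\it length} is $|P|$, and it is a {\it $v$-path} if $\sigma(P)=v$. The vector $v$ is nonzero but need not belong to $E$. To explain the name, represent a graph by its incidence matrix, and let $v$ be the sum of the unit vectors of two vertices. Then the $v$-paths are the edge sets of the paths joining those vertices.

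\begin{proposition}\label{prop: theta}
Let $P_1,\dots,P_n$ be disjoint $v$-paths of length $\ell\geq2$ whose union has rank $1+n(\ell-1)$. Then $P_1\cup\dots\cup P_n\cup\{v\}$ represents $M(\Theta^+_{n,\ell})$, and deleting $v$ gives $M(\Theta_{n,\ell})$.
\end{proposition}

\begin{proof}
These $n\ell+1$ vectors have rank $1+n(\ell-1)$, so their zero-sum subsets form a space of dimension $n$. The sets $P_i\cup\{v\}$ are therefore a basis of this space, which is thus the cycle space of $\Theta^+_{n,\ell}$.
\end{proof}

\subsection{A forbidden configuration}

Regularity enters the proof only through binary representability and the next lemma.

\begin{lemma}\label{lem: dual Fano}
Let $M$ be a simple binary matroid with no $F_7^*$-minor. Let $u,a_1,\dots,a_t$ be linearly independent vectors, where $t\geq3$. Suppose that $E$ contains $a_1,\dots,a_t$ and $a_1+u$, $a_2+u$, $a_3+u$. Then $E$ contains neither $a_1+\dots+a_t$ nor $u+a_1+\dots+a_t$.
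\end{lemma}

\begin{proof}
Suppose that one of these two sums, $x$, is in $E$, and contract $a_4,\dots,a_t$. In the quotient space, $u,a_1,a_2,a_3$ remain independent. Exactly eight of their linear combinations use an odd number of $a_1,a_2,a_3$, and these form a copy of $\AG(3,2)$. The images of $x$ and of $a_i$ and $a_i+u$, for $i\leq3$, are seven of the eight. Every single-element deletion of $\AG(3,2)$ is isomorphic to $F_7^*$, so we have a contradiction.
\end{proof}

\section{Elements at large distance}\label{sec: distance}

The result of this section is due to Ge, Oxley, and Singh~\cite{GOS}, who state it for regular matroids and deduce it from a classification valid for all binary matroids. Their proof uses the canonical tree decomposition and the structure of $3$-connected binary matroids with no $4$-wheel minor. We argue directly.

\begin{theorem}\label{thm: ladder}
Let $e$ and $f$ be distinct elements of a simple binary matroid $M$ with no $F_7^*$-minor, and let $C$ be a smallest circuit containing both. Then $M|\cl(C)$ is the cycle matroid of a clean ladder on $|C|$ vertices.
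\end{theorem}

\begin{proof}
Let $d=|C|$, and let
\[
\cS=\{S:\ e\in S\subseteq C-\{f\}\text{ and }\sigma(S)\in E\}.
\]
Observe that $\{e\}$ and $C-\{f\}$ are in $\cS$. We first show that

\begin{sublemma}\label{sub: chords}
$\cl(C)=C\cup\{\sigma(S):S\in\cS\}$.
\end{sublemma}

Take $x\in\cl(C)-C$. Then $x=\sigma(S)$ for some $S\subseteq C-\{f\}$ with $|S|\geq2$. If $e\notin S$, then $(C-S)\cup\{x\}$ is a circuit that contains $\{e,f\}$ and is smaller than $C$. Hence $S\in\cS$, and~\ref{sub: chords} follows.

\begin{sublemma}\label{sub: nested}
If $S,T\in\cS$ and neither contains the other, then $|S-T|=|T-S|=1$.
\end{sublemma}

Let $x=\sigma(S)$ and $y=\sigma(T)$. Neither $S$ nor $T$ is $\{e\}$ or $C-\{f\}$, so $x$ and $y$ are distinct elements of $E-C$. The independent set $I=C-(S\triangle T)$ contains neither $T$ nor $C-T$, so it does not span $y$. Thus $I\cup\{y\}$ is independent, and its sum is $x$. It follows that $I\cup\{x,y\}$ is a circuit. As this circuit contains $\{e,f\}$, we have $|I|+2\geq d$, that is, $|S\triangle T|\leq2$. This proves~\ref{sub: nested}.

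\begin{sublemma}\label{sub: three}
No three members of $\cS$ have the same size.
\end{sublemma}

Suppose that $S_1$, $S_2$, and $S_3$ do. By~\ref{sub: nested}, any two of them differ by a single exchange. If $S_3$ omits an element $h$ of $S_1\cap S_2$, this forces $S_3=(S_1\cup S_2)-\{h\}$. Hence either the three sets, or their complements in $C$, have the form $J\cup\{a_1\}$, $J\cup\{a_2\}$, $J\cup\{a_3\}$. In both cases, $\sigma(J)+a_i\in E$ for each $i\leq3$. Moreover, $J$ contains one of $e$ and $f$, while the other, say $g$, lies outside $J\cup\{a_1,a_2,a_3\}$. Let $u=\sigma(J)$, and list the elements of $C-(J\cup\{g\})$ as $a_1,a_2,\dots,a_t$. Since $C-\{g\}$ is independent, so are $u,a_1,\dots,a_t$. But their sum is $g$, contrary to Lemma~\ref{lem: dual Fano}. Thus~\ref{sub: three} holds.

\medskip

Call an integer $i$ {\it double} if $\cS$ has two members, $S_i$ and $S_i'$, of size $i$. In that case, $2\leq i\leq d-2$. By~\ref{sub: nested}, the set $S_i\cap S_i'$ has size $i-1$ and contains every member of $\cS$ of size less than $i$, while $S_i\cup S_i'$ has size $i+1$ and lies in every member of size greater than $i$. This has two consequences. First, $i$ and $i+1$ are not both double, for otherwise the $(i+1)$-element set $S_i\cup S_i'$ would lie in the $i$-element set $S_{i+1}\cap S_{i+1}'$. Second, the sets $S_i\cap S_i'$, $S_i$, and $S_i\cup S_i'$, for all double $i$, form a chain together with the members of $\cS$ whose size is not double.

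Order $C$ as $c_1,\dots,c_d$, with $c_1=e$ and $c_d=f$, so that every set in this chain is an initial segment. Put $t_i=c_1+\dots+c_i$, so that $t_1=e$ and $t_{d-1}=f$. When $i$ is double, $\sigma(S_i)=t_i$ and $\sigma(S_i')=t_{i-1}+c_{i+1}$. By~\ref{sub: chords}, the flat $\cl(C)$ consists of $C$, these two vectors for each double $i$, and some of the other vectors $t_j$.

Consider the sequence of triangles $\Delta_i=\{t_{i-1},c_i,t_i\}$ for $2\leq i\leq d-1$. For each double $i$, replace the two terms $\Delta_i$ and $\Delta_{i+1}$ by the single set
\[
\Delta_i\cup\Delta_{i+1}\cup\{t_{i-1}+c_{i+1}\}.
\]
No triangle is replaced twice, as double integers are not consecutive. The displayed set consists of all nonzero vectors in the span of $\{t_{i-1},c_i,c_{i+1}\}$ except $c_i+c_{i+1}$. Hence it represents $M(K_4)$. The missing vector is $t_{i-1}+t_{i+1}$, so $t_{i-1}$ and $t_{i+1}$ form a matching in this $K_4$.

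Two consecutive terms of the resulting sequence share one vector $t_j$, where $j$ is not double. The terms on the two sides of $t_j$ span the same subspaces as $\{c_1,\dots,c_j\}$ and $\{c_{j+1},\dots,c_d\}$, and these subspaces meet in $\{0,t_j\}$. Thus the union of all the terms is their iterated parallel connection. We obtain $\cl(C)$ from this union by deleting the shared vectors that are not in $E$. Therefore $M|\cl(C)$ is the cycle matroid of a clean ladder, which has $d$ vertices since $r(C)=d-1$.
\end{proof}

\section{Short paths with a common sum}\label{sec: paths}

Throughout this section, $M$ is a simple binary matroid with no $F_7^*$-minor. For $v\in V$, let $X_\ell(v)$ be the union of all $v$-paths of length at most $\ell$. In particular, $X_\ell(0)=\emptyset$. Our goal is the following result.

\begin{theorem}\label{thm: short paths}
For all positive integers $k$ and $\ell$, there is an integer $f_{\ref{thm: short paths}}(k,\ell)$, not depending on $M$, such that if $|X_\ell(v)|>f_{\ref{thm: short paths}}(k,\ell)$ for some $v\in V$, then $M$ has a flat isomorphic to $M(K_{k+1})$, or to $M(\Theta_{k+1,j})$ or $M(\Theta^+_{k+1,j})$ for some $j$ with $2\leq j\leq\ell$.
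\end{theorem}

The proof is by induction on $\ell$. The next two subsections give the case $\ell=2$ and the inductive step.

\subsection{Paths of length two}

By Ramsey's Theorem~\cite{Ramsey}, there is a least integer $N=N(k)$ such that every $3$-coloring of the edges of $K_N$ has a monochromatic copy of $K_{k+3}$.

\begin{lemma}\label{lem: length two}
If $|X_2(v)|\geq2^N$, then $M$ has a flat isomorphic to $M(K_{k+1})$, $M(\Theta_{k+1,2})$, or $M(\Theta^+_{k+1,2})$.
\end{lemma}

\begin{proof}
Since $X_2(v)$ contains at least $2^N$ nonzero vectors, its rank exceeds $N$. Choose $a_1,\dots,a_N$ in $X_2(v)$ so that $v,a_1,\dots,a_N$ are independent. Then $\{a_i,a_i+v\}\subseteq E$ for all $i$. By Lemma~\ref{lem: dual Fano}, an element of $E$ that is a linear combination of $v,a_1,\dots,a_N$ uses at most two of the vectors $a_i$.

Color the pair $\{i,j\}$ red if $a_i+a_j\in E$; blue if it is not red and $a_i+a_j+v\in E$; and green otherwise. After relabeling, all pairs from $\{1,\dots,k+3\}$ have the same color.

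If this color is red, then the span of $\{a_1,\dots,a_k\}$ meets $E$ in exactly these $k$ vectors and their pairwise sums. This flat is isomorphic to $M(K_{k+1})$.

If the color is green, then the span of $\{v,a_1,\dots,a_{k+1}\}$ meets $E$ in exactly the $k+1$ paths $\{a_i,a_i+v\}$ and possibly $v$. By Proposition~\ref{prop: theta}, this flat is isomorphic to $M(\Theta_{k+1,2})$ or $M(\Theta^+_{k+1,2})$.

Finally, suppose that the color is blue, and write $x_{ij}=a_i+a_j+v$. Let $u=a_1+a_2$. The four elements $a_1$, $a_1+v$, $x_{13}$, $x_{14}$, together with $u$, are independent. Adding $u$ to these four elements gives $a_2$, $a_2+v$, $x_{23}$, $x_{24}$, all of which are in $E$. But
\[
a_1+(a_1+v)+x_{13}+x_{14}=x_{34}\in E,
\]
contradicting Lemma~\ref{lem: dual Fano}.
\end{proof}

\subsection{Longer paths}

The following lemma lets us enlarge a flat by exactly one path. It holds in every simple binary matroid.

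\begin{lemma}\label{lem: add a path}
Let $W$ be a subspace of $V$, and let $P$ be a path of length $\ell\geq3$ with $\sigma(P)\in W$. Suppose that $P$ meets no shorter path whose sum is in $W$. If $W'$ is the span of $W\cup P$, then
\[
P\cap W=\emptyset,\qquad \dim W'=\dim W+\ell-1,\qquad E\cap W'=(E\cap W)\cup P.
\]
\end{lemma}

\begin{proof}
A nonempty proper subset of $P$ is a shorter path meeting $P$, so its sum is not in $W$. This gives the first two assertions.

Suppose that $x\in E\cap W'$ and $x\notin W\cup P$. Then $x+\sigma(A)\in W$ for some $A\subseteq P$. Let $B=P-A$. As $\sigma(P)\in W$, we also have $x+\sigma(B)\in W$. Since $x\notin W$, both $A$ and $B$ are nonempty. The vectors $x+\sigma(A)$ and $x+\sigma(B)$ add to the nonzero vector $\sigma(P)$, so we may assume that $x+\sigma(A)\neq0$.

If $x=\sigma(A')$ for some $A'\subseteq A$, then the sum of $A-A'$ is the nonzero vector $x+\sigma(A)$ of $W$. This is impossible because $A-A'$ is a proper subset of $P$. Hence $A\cup\{x\}$ is a path. It meets $P$ and its sum is in $W$, so $|A|+1\geq\ell$. Thus $|B|=1$. As $M$ is simple, $B\cup\{x\}$ is now a path of length two that meets $P$ and has its sum in $W$. This contradicts the hypothesis, since $\ell\geq3$.
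\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: short paths}]
Take $f_{\ref{thm: short paths}}(k,1)=1$ and, by Lemma~\ref{lem: length two}, take $f_{\ref{thm: short paths}}(k,2)=2^N$. Now let $\ell\geq3$ and $m=f_{\ref{thm: short paths}}(k,\ell-1)$. We show that
\begin{equation}\label{eq: recursion}
f_{\ref{thm: short paths}}(k,\ell)=2^{k\ell}m(m+1)
\end{equation}
suffices. Assume that $M$ has none of the specified flats. By induction, $|X_{\ell-1}(w)|\leq m$ for every $w\in V$.

Fix a nonzero vector $v$, and let $W_0=\{0,v\}$. Given the subspace $W_n$, put
\[
Y_n=\bigcup_{w\in W_n}X_{\ell-1}(w).
\]
If some $v$-path of length $\ell$ avoids $Y_n$, call it $P_{n+1}$, and let $W_{n+1}$ be the span of $W_n\cup P_{n+1}$. Otherwise, stop. By Lemma~\ref{lem: add a path}, after $n$ steps the paths $P_1,\dots,P_n$ are disjoint, $\dim W_n=1+n(\ell-1)$, and
\[
E\cap W_n=(E\cap\{v\})\cup P_1\cup\dots\cup P_n.
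\]
If $n$ reaches $k+1$, then, by Proposition~\ref{prop: theta}, this flat is isomorphic to $M(\Theta_{k+1,\ell})$ or $M(\Theta^+_{k+1,\ell})$. Hence the process stops with $n\leq k$, and
\[
|Y_n|\leq|W_n|\,m\leq2^{k\ell}m.
\]

Every $v$-path of length $\ell$ meets $Y_n$, and every shorter $v$-path is contained in $Y_n$. If a $v$-path $P$ of length at most $\ell$ contains $y$, then $P-\{y\}\subseteq X_{\ell-1}(v+y)$. Therefore
\[
X_\ell(v)\subseteq\bigcup_{y\in Y_n}\bigl(\{y\}\cup X_{\ell-1}(v+y)\bigr),
\]
so $|X_\ell(v)|\leq2^{k\ell}m(m+1)$, as required.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm: list}]
Let $f_{\ref{thm: list}}(k)=f_{\ref{thm: short paths}}(k,k)+1$, and fix an element $e$ of $M$. Since $M$ is $2$-connected, every other element lies in a circuit with $e$. If some element is at distance at least $k+1$ from $e$, then Theorem~\ref{thm: ladder} gives (iv). Otherwise, every element of $E-\{e\}$ lies in a circuit $C$ with $e\in C$ and $|C|\leq k$. For each such circuit, $C-\{e\}$ is an $e$-path. As $\{e\}$ is also an $e$-path, $X_k(e)=E$. Theorem~\ref{thm: short paths} now gives (i), (ii), or (iii).
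\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: graphic flat}]
We may assume that $k\geq2$. Let $f_{\ref{thm: graphic flat}}(k)=f_{\ref{thm: list}}(k)$, and let $M$ be a $2$-connected regular matroid of at least this rank. Then $M$ is loopless, and its simplification $\si(M)$ is $2$-connected and has at least $r(M)$ elements. Being regular, $\si(M)$ is binary and has no $F_7^*$-minor. Thus it has a flat $F$ as in Theorem~\ref{thm: list}. Each graph listed there is $2$-connected and has at least $k+1$ vertices. Since $M|\cl_M(F)$ is obtained from $M|F$ by adding parallel elements, it is $2$-connected and graphic, and its rank is at least $k$.
\end{proof}

To estimate these bounds, let $c=2^{k^2+1}$. For $3\leq\ell\leq k$, equation~\eqref{eq: recursion} gives $c\,f_{\ref{thm: short paths}}(k,\ell)\leq\bigl(c\,f_{\ref{thm: short paths}}(k,\ell-1)\bigr)^2$. Hence $f_{\ref{thm: short paths}}(k,k)\leq(c\,2^N)^{2^{k-2}}$ for $k\geq2$. The standard bound $N\leq3^{3(k+3)}$ then shows that both $f_{\ref{thm: graphic flat}}(k)$ and $f_{\ref{thm: list}}(k)$ may be taken to be $2^{2^{O(k)}}$.

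\end{document}
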